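\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}

\title{$\ell_p$-norm Multiway Cut in Close-to-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\ell_p$-norm Multiway Cut, a graph with $n$ vertices and $m$ edges must be split into $k$ parts, one for each of $k$ terminals, so that the vector of edge boundaries of the parts has the least possible $\ell_p$ norm. Carlson, Jafarov, Makarychev, Makarychev, and Shan (ESA 2023) obtained an $O(\log^{1/2} n\log^{1/2+1/p}k)$ approximation by solving polynomially many semidefinite programs.

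We give a randomized algorithm that runs in time $m^{1+\eps+o(1)}$, however large $k$ is. For every $p\in[1,\infty]$ its approximation factor is $O(\eps^{-1}\min\{\sqrt{\log n\log k},\ \log^{3/4}n\})$. For fixed $\eps$, this also removes the factor $\log^{1/p}k$ and is sublogarithmic for all $k$. The algorithm uses minimum-cost flows, shortest paths, and Laplacian solvers.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m\ge n-1$ edges, and nonnegative edge weights $w$. Given terminals $t_1,\dots,t_k$, a multiway cut is a partition $P_1,\dots,P_k$ of $V$ with $t_i\in P_i$. Write $\delta(S)$ for the weight of the edges leaving a set $S$. For $p\in[1,\infty]$, the $\ell_p$-norm Multiway Cut problem is to find a multiway cut that minimizes
\[
\big\|(\delta(P_1),\dots,\delta(P_k))\big\|_p .
\]

The two ends of the range of $p$ were studied first. The case $p=1$ is the classical problem of Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis~\cite{DJP}. It has constant-factor approximations, most recently $1.2787$ by Brakensiek, Huang, Potechin, and Zwick~\cite{BHPZ}. The case $p=\infty$ was proposed by Svitkina and Tardos~\cite{ST}. Bansal, Feige, Krauthgamer, Makarychev, Nagarajan, Naor, and Schwartz~\cite{BFK} approximated it within $O(\sqrt{\log n\log k})$.

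Chandrasekaran and Wang~\cite{CW} defined the problem for general $p$ and gave an $O(\log^{3/2}n\log^{1/2}k)$ approximation. They also showed that a factor $k^{1-1/p-\Omega(1)}$ would refute the Small Set Expansion Hypothesis, so a bound that is polylogarithmic in $k$ is expected to depend on $n$. The best published factor, $O(\log^{1/2}n\log^{1/2+1/p}k)$, is due to Carlson, Jafarov, Makarychev, Makarychev, and Shan~\cite{CJM}.

The algorithms of \cite{BFK,CW,CJM} are slow. They cover the graph one set at a time, and for each set they solve semidefinite programs with $\Theta(n^3)$ triangle inequalities. For Sparsest Cut, Sherman~\cite{She} showed that $\tilde O(n^\eps)$ maximum flows suffice to match the $O(\sqrt{\log n})$ guarantee of Arora, Rao, and Vazirani~\cite{ARV}, for every fixed $\eps$. Less is known when the parts must be small. For Small Set Expansion, the problem underlying \cite{BFK,CW,CJM}, Anand, Lee, Li, and Saranurak~\cite{ALLS} reported $O(\log^4 n)$ as the best factor then known in almost-linear time. Moreover, even a linear-time subroutine for one set would leave a factor $k$ in the running time.

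\subsection{Our Results}

We show that the problem can be approximated in close-to-linear time, with a better factor than that of~\cite{CJM}. Throughout the paper,
\[
\alpha_0=\min\big\{\sqrt{\log n\log k},\ \log^{3/4}n\big\}.
\]

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a graph with $k$ terminals, $p\in[1,\infty]$, and $\eps\in(0,1]$, runs in time $m^{1+\eps+o(1)}$ and with high probability returns an $O(\alpha_0/\eps)$ approximation for $\ell_p$-norm Multiway Cut. The hidden constant and the $o(1)$ term do not depend on $k$, $p$, or $\eps$.
\end{theorem}

Fix $\eps$. For every $p$, the factor is smaller than that of~\cite{CJM} by $\Omega(\log^{1/p}k)$. For example, when $p=2$ and $k=\sqrt n$ it drops from $O(\log^{3/2}n)$ to $O(\log^{3/4}n)$. For $p=\infty$ it matches the factor of~\cite{BFK}, and improves on it once $\log k=\omega(\sqrt{\log n})$.

Letting $\eps$ tend to zero gives time $m^{1+o(1)}$ at the price of an arbitrarily slowly growing factor. We do not remove this last factor. Nor do we reach $O(\sqrt{\log n})$ for all $k$, which would match the guarantee for Sparsest Cut.

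\subsection{Proof Overview}

The outer algorithm, in Section~\ref{sec:lp}, keeps the covering, uncrossing, and aggregation scheme of~\cite{BFK,CJM}. The main change is that each covering round adds a whole family of disjoint sparse sets, so polylogarithmically many rounds suffice. We also give each set a price that grows with its boundary, and uncross the sets by price class. This removes the factor $\log^{1/p}k$.

Most of the work, in Section~\ref{sec:sparse}, is to find such a family quickly. We use the matrix multiplicative weights method of Arora and Kale~\cite{AK}. In each iteration it proposes a vector for every vertex. We must either round these vectors or exhibit an inequality that they violate and the optimal solution satisfies. We do so in three steps.

First, we look for edge lengths of small total volume under which vertices with distant vectors are far apart. As in Indyk's furthest neighbor search~\cite{Ind}, about $n^{\eps/2}$ random projections detect all distant pairs. This leaves a flow problem with few commodities, whose solution gives either the lengths or a violated inequality. The trade-off in $\eps$ resembles that of~\cite{She}, but no chaining of matchings is needed.

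Second, we move the vectors slightly so that they become $O(\sqrt{\log n})$-Lipschitz. This replaces the structure theorem of~\cite{ARV}. The argument adapts the Gaussian approach to Lipschitz extension into Hilbert space; see \cite{JL,MN}.

Third, we cut the graph into parts that either are small or have correlated vectors. Parts of the second kind give a violated inequality. Shrinking the parts by a factor $q$ costs $O(\sqrt{\log n\log q})$ by projection and ball carving, as in Krauthgamer, Naor, and Schwartz~\cite{KNS}. For large $q$ this is too expensive, in both cut weight and time. There we use the heat kernel, building on the small-set Cheeger inequality of Arora, Barak, and Steurer~\cite{ABS} (see also \cite{OW,OT}), at a cost of $O(\log n/\sqrt{\log q})$. The two costs meet at $\log^{3/4}n$. To make the heat kernel step fast, we start the diffusion from many random sources at once. We then extract the cut with one maximum flow, in the manner of Lang and Rao~\cite{LR}.

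\section{\texorpdfstring{$\ell_p$}{lp}-norm Multiway Cut}\label{sec:lp}

Here we derive Theorem~\ref{thm:main} from a subroutine, Theorem~\ref{thm:sparse}, which is proved in Section~\ref{sec:sparse}. Let $L=\ln n$, and let $\alpha=c\,\alpha_0/\eps$ for a sufficiently large absolute constant $c$. We assume that $n$ is larger than a suitable constant and that $\eps\ge1/L$. We also assume $p\le\log_2k$. This loses a factor of at most $2$, since $\|\cdot\|_{\log_2k}\le2\|\cdot\|_\infty$ on $\mathbb R^k$.

We may assume that $G$ is connected and that its weights are positive integers bounded by $n^{O(1)}$. To see this, connect $G$ by edges of weight zero. Let $w^*$ be the largest number such that the edges of weight at least $w^*$ connect some two terminals. Then $w^*\le\opt\le2mw^*$, and the case $w^*=0$ is trivial. Cap all weights at $n^5w^*$ and round them up to positive multiples of $w^*/m$. The optimum grows by at most $2w^*$, and an $O(\alpha)$-approximate solution cuts no capped edge.

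We use three results as black boxes.
\begin{itemize}
\item For polynomially bounded integer data, minimum-cost flows and shortest paths with negative lengths can be computed in time $m^{1+o(1)}$~\cite{CKL}. The same therefore holds for minimum cuts and for optimal dual potentials.
\item With $O(\log k)$ maximum flows, one can find disjoint sets $I_1,\dots,I_k$ such that $I_i$ has minimum boundary among the sets whose only terminal is $t_i$~\cite{LP,AKT}.
\item For a graph Laplacian $\mathsf L$ and a positive diagonal matrix $D$ with polynomially bounded entries, $\exp(-D\mathsf LD)v$ can be computed up to error $n^{-c'}\|v\|$ in nearly linear time, for any constant $c'$~\cite{OSV}.
\end{itemize}
All numbers passed to these routines are polynomially bounded, and inverse polynomial errors affect only constants. We therefore suppress rounding errors.

Let $U=V\setminus\bigcup_iI_i$. Fix an optimal solution $P_1^*,\dots,P_k^*$ and put $Q_i=P_i^*\cap U$. Note that $\delta(I_i)\le\delta(P_i^*)$.

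\begin{claim}\label{clm:iso}
$\delta(Q_i)\le2\delta(P_i^*)$ for every $i$.
\end{claim}
\begin{proof}
The cut function satisfies $\delta(P\setminus I_j)+\delta(I_j\setminus P)\le\delta(P)+\delta(I_j)$. If $t_j\notin P$, then $I_j\setminus P$ isolates $t_j$, and so $\delta(P\setminus I_j)\le\delta(P)$. Hence removing the sets $I_j$, $j\ne i$, from $P_i^*$ does not increase its boundary. Removing $I_i$ adds at most $\delta(I_i)\le\delta(P_i^*)$.
\end{proof}

\subsection{Covering Procedure}

By trying $O(\log n)$ values and keeping the best solution, we may assume that we know a number $B$ with $4\opt\le k^{1/p}B\le8\opt$. A \emph{budget} is a number $b=2^aB$, where $a\ge0$ is an integer and $b^p\le2kB^p$. Its \emph{price} is
\[
\pi(b)=\frac{b^{p-1}}{2kB^p}.
\]
A \emph{budgeted set} is a set $S\subseteq U$ together with a budget $b_S$ such that $\delta(S)\le2\alpha b_S$. Its \emph{cost} is $\pi(b_S)\delta(S)$. Let $N=\lceil\log_2n\rceil$.

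\begin{lemma}\label{lem:cover}
With high probability, Algorithm~\ref{alg:cover} returns in time $m^{1+\eps+o(1)}$ a list $\calS$ of budgeted sets such that
\begin{enumerate}
\item every vertex of $U$ lies in at least $N$ and at most $O(L^5)$ sets of $\calS$;
\item the total cost of $\calS$ is $O(\alpha N)$.
\end{enumerate}
\end{lemma}

Each round of the algorithm solves the following problem.

\begin{definition}[Sparse Sets]
An instance consists of a connected graph with at most $n$ vertices, at most $m$ edges, and polynomially bounded positive integer weights; a root $o$; a probability measure $\eta$ on the other vertices, with nonzero values at least $n^{-2}$; and numbers $H\in[\frac1{4k},1]$ and $\phi\in[n^{-O(1)},n^{O(1)}]$. It is \emph{feasible} if there are disjoint sets $Q_1,Q_2,\dots$ avoiding $o$ with
\[
\eta(Q_i)\le H,\qquad\delta(Q_i)\le\phi\,\eta(Q_i),\qquad\sum_i\eta(Q_i)\ge L^{-3}.
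\]
A \emph{solution} is a family of disjoint sets avoiding $o$, of total measure at least $L^{-4}$, in which every set $S$ satisfies $\delta(S)\le\alpha\phi\min\{H,\eta(S)\}$.
\end{definition}

\begin{theorem}\label{thm:sparse}
There is a randomized algorithm for Sparse Sets that runs in time $m^{1+\eps+o(1)}$ and, on every feasible instance, finds a solution with high probability.
\end{theorem}

\begin{algorithm}[ht]
\caption{Covering Procedure}\label{alg:cover}
\begin{algorithmic}
\STATE Contract $V\setminus U$ into a root $o$. Let $\calS$ be empty. Write $N(v)$ for the number of sets of $\calS$ containing $v$.
\WHILE{some $v\in U$ has $N(v)<N$}
\STATE For $v\in U$, let $\omega(v)=2^{-N(v)}$ if $N(v)<N$, and $\omega(v)=0$ otherwise. Let $\eta=\omega/\omega(U)$.
\STATE For each budget $b$ and each power of two $H\in[\frac1{4k},1]$ with $\pi(b)\,b\le4H$, run the algorithm of Theorem~\ref{thm:sparse} with $\phi=2b/H$.
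\STATE Take any run that found a solution (abort if there is none). Add its sets to $\calS$, with budget $b$.
\ENDWHILE
\RETURN $\calS$.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:feasible}
In every round, one of the instances is feasible.
\end{claim}
\begin{proof}
Let $b_i$ be the least number $2^aB$, $a\ge0$, that is at least $\delta(Q_i)$. By Claim~\ref{clm:iso}, $b_i^p\le B^p+(4\delta(P_i^*))^p$, so $\sum_ib_i^p\le2kB^p$. Thus each $b_i$ is a budget, and $\sum_i\pi(b_i)b_i\le1$.

Discard the sets with $\eta(Q_i)<\frac1{4k}$ or $\eta(Q_i)<\pi(b_i)b_i/4$. The remaining sets have total measure at least $1/2$. Group them by $b_i$ and by the power of two $H$ with $H/2<\eta(Q_i)\le H$. There are $O(\log^2k)$ groups, so some group $(b,H)$ has measure at least $L^{-3}$. This group has $\pi(b)b\le4H$, and its sets satisfy $\delta(Q_i)\le b\le(2b/H)\,\eta(Q_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
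A set $S$ added with budget $b$ has $\delta(S)\le\alpha\phi H=2\alpha b$. Its cost is at most $\pi(b)\,\alpha\phi\,\eta(S)\le8\alpha\,\eta(S)$.

Let $\sigma_t\ge L^{-4}$ be the measure of the family added in round $t$. This round multiplies $\omega(U)$ by at most $1-\sigma_t/2$. Initially $\omega(U)\le n$, and $\omega(U)\ge1/n$ at the start of the last round. Hence $\sum_t\sigma_t\le4L+1$. It follows that there are $O(L^5)$ rounds and that the total cost is $O(\alpha L)$. Each round covers a vertex at most once.
\end{proof}

\subsection{Uncrossing and Aggregation Procedures}

We next turn the cover into a partition, dividing its cost by $\Omega(N)$.

\begin{lemma}\label{lem:uncross}
Given the list $\calS$ of Lemma~\ref{lem:cover}, we can find in time $\tilde O(m)$, with high probability, a partition of $U$ into budgeted sets of total cost $O(\alpha)$.
\end{lemma}
\begin{proof}
The \emph{class} of $S\in\calS$ is $\lfloor\log_2(\pi(b_S)/\pi(B))\rfloor\ge0$. Let $N_j(v)$ count the sets of class $j$ that contain $v$, and let $D_j(e)$ count those that cut the edge $e$. The subscripts ${\ge}j$ and ${>}j$ denote sums over classes.

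Choose $\theta\in\{1,\dots,N\}$ uniformly, and independently order $\calS$ at random. For $v\in U$, let $j(v)$ be the class $j$ with $N_{>j}(v)<\theta\le N_{\ge j}(v)$. Assign $v$ to the first set of class $j(v)$ that contains it. Let $R_S\subseteq S$ consist of the vertices assigned to $S$.

Fix a class $j$ and an edge $e=uv$ inside $U$. The intervals of $\theta$ giving $j(u)=j$ and $j(v)=j$ have corresponding endpoints within $D_{\ge j}(e)$ of each other. So $j(u)=j\ne j(v)$ has probability at most $2D_{\ge j}(e)/N$. The event $j(u)=j(v)=j$ has probability at most $N_j(u)/N$. Given this event, $u$ and $v$ are separated only if the first set of class $j$ containing either of them cuts $e$, which has probability at most $D_j(e)/N_j(u)$. Altogether,
\[
\Pr[\,j(u)=j\text{ and $u,v$ are separated}\,]\le3D_{\ge j}(e)/N .
\]
The same bound holds if $u\in U$ and $v\notin U$, because then $D_j(e)=N_j(u)$. Let $\Delta_j$ be the total boundary of the sets of class $j$. Summing over the two ends of every edge,
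\[
\E\sum_S\pi(b_S)\delta(R_S)\le\sum_j2^{j+1}\pi(B)\cdot\frac6N\sum_{i\ge j}\Delta_i\le\frac{24}N\sum_i2^i\pi(B)\Delta_i=O(\alpha).
\]
Keep the best of $O(\log n)$ trials. Then replace $R_S$ by $S$ whenever $\delta(R_S)>\delta(S)$. With the budgets $b_S$, we now have budgeted sets of total cost $O(\alpha)$ that cover $U$.

It remains to remove overlaps, which we do as in~\cite{ST}. Insert the sets one at a time into a disjoint family. To insert $R$, consider in turn each member $R'$ that meets it, and let $Y=R\cap R'$. If $w(Y,R\setminus Y)\le w(Y,R'\setminus Y)$, delete $Y$ from $R$. Since $R'\setminus Y\subseteq V\setminus R$,
\[
\delta(R\setminus Y)=\delta(R)+w(Y,R\setminus Y)-w(Y,V\setminus R)\le\delta(R).
\]
Otherwise delete $Y$ from $R'$; by symmetry its boundary does not grow. Inserting $R$ examines only edges incident to $R$, so the total time is $\tilde O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
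Let $R_1,R_2,\dots$ be the sets from Lemma~\ref{lem:uncross} in order of decreasing boundary, followed by empty sets. All prices are at least $\pi(B)=1/(2kB)$, and $\delta(R_j)\le2\alpha b_{R_j}$. The bound on the cost therefore gives
\[
\sum_j\delta(R_j)\le O(\alpha)\,kB,\qquad\sum_j\delta(R_j)^p\le(2\alpha)^{p-1}\cdot2kB^p\cdot O(\alpha).
\]
Following~\cite{CJM}, let $P_i=I_i\cup R_i\cup R_{i+k}\cup R_{i+2k}\cup\cdots$. This is a multiway cut. For $j>k$, $\delta(R_j)$ is at most the average boundary of the $k$ preceding sets. Hence
\[
\delta(P_i)\le\delta(I_i)+\delta(R_i)+\frac1k\sum_j\delta(R_j).
\]
By the triangle inequality, the objective is at most $\opt+O(\alpha)\,k^{1/p}B=O(\alpha)\opt$.
\end{proof}

\section{Sparse Sets}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. Fix a feasible instance and its sets $Q_i$.

We first bound the degrees of the vertices that carry measure. To each vertex $u$ with $\eta(u)>0$, attach a new leaf by an edge of weight $2\alpha\phi\,\eta(u)$, and move the measure of $u$ to that leaf. The sets $Q_i$, with their leaves added, keep their measures and boundaries. Call a family of disjoint sets avoiding $o$ in the new graph \emph{good} if its total measure is at least $2L^{-4}$ and each member satisfies $\delta(S)\le\frac12\alpha\phi\min\{H,\eta(S)\}$. The leaves of such a set $S$ whose neighbors lie outside $S$ have measure at most $\delta(S)/(2\alpha\phi)\le\eta(S)/4$. Thus a good family, restricted to the original vertices, is a solution.

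From now on $V$ and $E$ refer to the new graph, and $W$ is the set of new leaves.

\subsection{Multiplicative Weights Procedure}

For vectors $x=(x_u)_{u\in W}$, put $x_o=0$ and $\mass_x(A)=\sum_{u\in A}\eta(u)\|x_u\|^2$. The intended vectors $x^*$ are defined as follows: $x^*_u$ is the $i$-th standard basis vector if $u\in Q_i$, and $x_u^*=0$ if $u$ lies in no $Q_i$. For a symmetric $W\times W$ matrix $M$, let
\[
M[x]=\sum_{u,v}M_{uv}\sqrt{\eta(u)\eta(v)}\,\ip{x_u}{x_v}.
\]
We call $M$ a \emph{test} if $M[x^*]\le0$, the matrix $(|M_{uv}|)$ has operator norm at most $1$, and we can multiply $M$ by a vector in time $m^{1+\eps+o(1)}$. We describe tests by their quadratic forms $x'\mapsto M[x']$. Let
\[
\gamma=\exp(-2L^{5/6})=n^{-o(1)}.
\]

\begin{lemma}\label{lem:oracle}
Given vectors $x$ of dimension $d=n^{o(1)}$ with $\mass_x(W)=1$, we can find in time $m^{1+\eps+o(1)}$, with high probability, either a good family or a test $M$ with $M[x]\ge\gamma$.
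\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\theta=\gamma/8$ and $T=\lceil64L/\gamma^2\rceil$. In iteration $t=1,\dots,T$, let $X_t$ be the matrix $\exp(-\theta\sum_{s<t}M_s)$ scaled to trace $1$. We do not compute $X_t$. Instead we multiply $\exp(-\frac\theta2\sum_{s<t}M_s)$ by a fresh Gaussian matrix with $d=O(L/\gamma^2)$ columns, using $O(T)$ terms of the Taylor series. Let $Y$ be the result, scaled to Frobenius norm $1$. By the Johnson--Lindenstrauss lemma~\cite{JL}, with high probability
\[
|(YY^\top-X_t)_{uv}|\le\tfrac\gamma2\sqrt{(X_t)_{uu}(X_t)_{vv}}\qquad\text{for all }u,v.
\]
Let $x_u$ be row $u$ of $Y$ divided by $\sqrt{\eta(u)}$, and apply Lemma~\ref{lem:oracle}. If it returns a good family, we stop. Otherwise let $M_t$ be the test. Since $\tr(M_tYY^\top)=M_t[x]\ge\gamma$, the norm condition on tests gives $\tr(M_tX_t)\ge\gamma/2$.

Suppose that no iteration stops. The regret bound for matrix multiplicative weights~\cite{AK}, which holds for all symmetric matrices of norm at most $1$, states that
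\[
\sum_{t\le T}\tr(M_tX_t)\le\lambda_{\min}\Big(\sum_{t\le T}M_t\Big)+\theta T+\frac{\ln|W|}\theta .
\]
The eigenvalue is at most $0$, because $x^*\ne0$ and $M_t[x^*]\le0$ for all $t$. So $\gamma T/2\le\gamma T/4$, a contradiction. The time bound holds because $T$ and $d$ are $n^{o(1)}$.
\end{proof}

The rest of the paper proves Lemma~\ref{lem:oracle}. Fix its input $x$.

\subsection{Flow Procedure}

Given edge lengths $\ell$, let $\dist$ be the shortest-path distance. Let $\vol(u)=\sum_{e\ni u}w_e\ell_e$, and extend $\vol$ to sets by summation.

\begin{lemma}\label{lem:region}
There is a number $\psi=O(\phi/\eps)$ for which the following holds. In time $m^{1+\eps+o(1)}$, with high probability, we can find either a test $M$ with $M[x]\ge\gamma$, or an integer $j$, a set $A\subseteq W$, a set $V_0\supseteq A$ avoiding $o$, lengths $\ell_e\in[n^{-O(1)},n^{O(1)}]$, and unit vectors $(z_v)_{v\in V_0}$ in $\mathbb R^d$ such that
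\begin{enumerate}
\item $2^j\le\|x_u\|<2^{j+1}$ and $z_u=x_u/\|x_u\|$ for $u\in A$;
\item $\eta(A)\ge8L^{-4}$ and $4^j\eta(A)\ge1/L$;
\item $\vol(V_0)\le\psi\,\eta(A)/100$ and $\delta(V_0)\le\psi\,\eta(A)$;
\item $\|z_u-z_v\|\le1/20$ whenever $u,v\in V_0$ and $\dist(u,v)\le1/2$.
\end{enumerate}
\end{lemma}

We begin with the long vectors. Let $Z=\{u:\|x_u\|^2\ge8L^3\}$. Then $\eta(Z)\le L^{-3}/8$, so $x'\mapsto\mass_{x'}(Z)-\frac18\mass_{x'}(W)$ is a test. If $\mass_x(Z)\ge1/4$, we return it.

Otherwise, for $j\ge-1$, let $A_j=\{u\in W\setminus Z:2^j\le\|x_u\|<2^{j+1}\}$. Only $J=O(\log L)$ values of $j$ are relevant. The vectors shorter than $1/2$ have mass at most $1/4$. Hence the sets $A_j$ have total mass at least $1/2$, and
\begin{equation}\label{eq:scales}
\sum_j4^j\eta(A_j)\ge1/8 .
\end{equation}
Call a pair $(u,v)$ \emph{$j$-far} if $u\in A_j$, $v\in W\cup\{o\}$, and $\|x_u-x_v\|\ge2^j/20$. Let $\Lambda=6\cdot200^2\,\phi/\eps$.

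\begin{claim}\label{clm:lengths}
In time $m^{1+\eps+o(1)}$, with high probability, we can find either a test $M$ with $M[x]\ge\gamma$, or lengths $\ell_e\in[n^{-O(1)},n^{O(1)}]$ with $\sum_ew_e\ell_e\le2\Lambda$ under which every $j$-far pair is at distance at least $4^j$, for all $j$.
\end{claim}
\begin{proof}
Draw $\lceil n^{\eps/2}L^2\rceil$ independent standard Gaussian vectors $g_i$. A standard normal variable exceeds $\sqrt{\eps L}$ with probability $\Omega(n^{-\eps/2}/\sqrt L)$. So with high probability, for all $u,v\in W\cup\{o\}$,
\begin{equation}\label{eq:linf}
\sqrt{\eps L}\,\|x_u-x_v\|\le\max_i|\ip{g_i}{x_u-x_v}|\le5\sqrt L\,\|x_u-x_v\|.
\end{equation}
Let $s_j=2^j\sqrt{\eps L}/40$. Create a commodity for each $i$, each $j$, and each integer $r$ with $|r|\le400/\sqrt\eps+2$. Its sources are the $v\in W\cup\{o\}$ with $\ip{g_i}{x_v}\le rs_j$, and its sinks are those with $\ip{g_i}{x_v}\ge(r+1)s_j$. A unit of its flow earns profit $4^j$. The number of commodities is $K=n^{\eps/2}L^{O(1)}$. They have two properties.
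\begin{itemize}
\item[(a)] Every $j$-far pair $(u,v)$ consists of a source and a sink of some commodity with profit $4^j$. Indeed, by \eqref{eq:linf}, some $i$ has $|\ip{g_i}{x_u-x_v}|\ge2s_j$, and $|\ip{g_i}{x_u}|\le5\sqrt L\,2^{j+1}=400s_j/\sqrt\eps$.
\item[(b)] A source $u$ and a sink $v$ of a commodity with profit $4^j$ satisfy $\|x_u-x_v\|^2\ge s_j^2/(25L)=4^j\eps/200^2$.
\end{itemize}

We now run a standard packing procedure (compare~\cite{GK}), treating the weights $w_e$ as capacities. Start with $\rho_e=1$ for every edge. In each round let $y_e=\rho_e/(w_e\sum_{e'}\rho_{e'})$, so that $\sum_ew_ey_e=1$. For each commodity $a$ separately, find a flow $f$ with loads $f_e\le w_e$ that maximizes
\[
\operatorname{profit}(f)-\Lambda\sum_ey_ef_e .
\]
This is a minimum-cost flow problem. Its dual solution consists of lengths $y^a_e\ge0$ such that $\sum_ew_ey_e^a$ equals the maximum, and every source--sink path has length at least the unit profit under $\Lambda y+y^a$.

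If all $K$ maxima are at most $\Lambda/K$, return $\ell=\Lambda y+\sum_ay^a$. Then $\sum_ew_e\ell_e\le2\Lambda$, and the distance bounds follow from (a).

Otherwise take a flow whose objective exceeds $\Lambda/K$, and scale it down to profit exactly $\Lambda/K$. Its objective stays positive, so $\sum_ey_ef_e\le1/K$. Multiply each $\rho_e$ by $1+f_e/w_e$. This multiplies $\sum_e\rho_e$ by at most $1+1/K$. We stop after $Kh$ rounds, where $h=\lceil\ln|E|\rceil$. Thus $\sum_e\rho_e\le e^{2h}$ at all times, which also gives the stated range for $\ell$.

Suppose that no round returns lengths. Since $1+t\ge2^t$ on $[0,1]$, the sum of the chosen flows has load at most $3hw_e$ on each edge. Dividing by $3h$, we get a multicommodity flow that respects the capacities and has profit $\Lambda/3$. Using dynamic trees~\cite{SlT}, list the endpoints and values in a path decomposition of each chosen flow. Let $D_{uv}$ be the resulting demand between the unordered pair $u,v$; there are $O(mKh)$ nonzero demands. Define
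\[
M[x']=\frac1{4\alpha+1}\Big(\frac1\phi\sum_{\{u,v\}}D_{uv}\|x'_u-x'_v\|^2-\mass_{x'}(W)\Big).
\]
The total demand at $u\in W$ is at most $2\alpha\phi\,\eta(u)$, the weight of its only edge. This gives the norm condition. Next, $\|x_u^*-x_v^*\|^2$ is the number of sets $Q_i$ that separate $u$ from $v$. Since the demands are routable,
\[
\sum D_{uv}\|x^*_u-x^*_v\|^2\le\sum_i\delta(Q_i)\le\phi\mass_{x^*}(W).
\]
So $M$ is a test. Finally, (b) gives $\sum D_{uv}\|x_u-x_v\|^2\ge(\eps/200^2)\Lambda/3=2\phi$, and hence $M[x]\ge1/(4\alpha+1)\ge\gamma$.

The procedure solves at most $K^2h=n^\eps L^{O(1)}$ flow problems.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:region}]
Suppose that Claim~\ref{clm:lengths} returns lengths. Let $B_j=\{v:\dist(v,A_j)<4^j/4\}$. The pair $(u,o)$ is $j$-far for $u\in A_j$, so $o\notin B_j$. If $j\ge j'+2$, every pair in $A_j\times A_{j'}$ is $j$-far, so $B_j$ and $B_{j'}$ are disjoint. Therefore $\sum_j\vol(B_j)\le2\vol(V)\le8\Lambda$.

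We claim that some $j$ satisfies
\[
4^j\eta(A_j)\ge\frac1{32J}\qquad\text{and}\qquad\vol(B_j)\le128\Lambda\cdot4^j\eta(A_j).
\]
Indeed, the indices failing the first condition contribute at most $1/32$ to \eqref{eq:scales}, and those failing the second contribute at most $1/16$. Let $A=A_j$. Item 2 holds because $4^j\le8L^3$ and $J=O(\log L)$.

Divide all lengths by $4^j$ and put $\psi=12800\Lambda$. Now $\vol(B_j)\le\psi\,\eta(A)/100$. By averaging over $r\in[0,1/4)$, one of the sets $V_0=\{v:\dist(v,A)\le r\}$ has $\delta(V_0)\le4\vol(B_j)$. This gives item 3.

For $v\in V_0$, let $a(v)$ be a nearest vertex of $A$, and let $z_v=x_{a(v)}/\|x_{a(v)}\|$. Item 1 is immediate. If $\dist(u,v)\le1/2$, then $\dist(a(u),a(v))<1$, so the pair $(a(u),a(v))$ is not $j$-far. Projection onto the ball of radius $2^j$ does not increase distances, and item 4 follows.
\end{proof}

From now on we assume that Lemma~\ref{lem:region} did not return a test. Let $\nu$ be the restriction of $\eta$ to $A$, and let $\nu_0=\eta(A)$. Define a measure on $V_0$ by
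\[
\mu(v)=\nu(v)+\vol(v)/\psi .
\]
Then $\mu(V_0)\le1.01\,\nu_0$, and $\mu(v)\ge n^{-O(1)}$ for all $v\in V_0$.

\subsection{Smoothing Procedure}

Item 4 of Lemma~\ref{lem:region} controls the vectors at a single distance scale. The next lemma extends this control to all scales.

\begin{lemma}\label{lem:smooth}
In time $m^{1+o(1)}$, with high probability, we can find vectors $(y_v)_{v\in V_0}$ in the unit ball of $\mathbb R^d$ such that for all $u,v\in V_0$,
\[
\|y_v-z_v\|\le1/10\qquad\text{and}\qquad\|y_u-y_v\|\le800\sqrt L\,\dist(u,v).
\]
\end{lemma}
\begin{proof}
Let $R=400\sqrt L$. For $g\in\mathbb R^d$ and $u\in V_0$, define
\[
F_u(g)=\max_{v\in V_0}\big(\ip g{z_v}-R\dist(u,v)\big),
\]
and let $v^*$ be a maximizer. For each $g$, the function $u\mapsto F_u(g)$ is $R$-Lipschitz and is computed by one run of Dijkstra's algorithm. For each $u$, the function $F_u$ is Lipschitz in $g$, with gradient $z_{v^*}$ almost everywhere.

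Let $g$ be a standard Gaussian vector. Integration by parts gives
\[
\E[gF_u(g)]=\E z_{v^*}.
\]
Comparing $v^*$ with the choice $v=u$ shows that $R\dist(u,v^*)\le\ip g{z_{v^*}-z_u}$. Hence
\[
R\cdot\E\dist(u,v^*)\le\E\max_v\ip g{z_v}\le\sqrt{2\ln|V_0|}\le2\sqrt L .
\]
So $\dist(u,v^*)>1/2$ with probability at most $1/100$. By item 4 of Lemma~\ref{lem:region}, $\|\E z_{v^*}-z_u\|\le\frac1{20}+\frac2{100}=0.07$.

Take $s=(dL)^{O(1)}$ independent samples $g_i$, and let $y_u=\frac1s\sum_ig_iF_u(g_i)$. Since $|F_u(g)|\le\|g\|$, Bernstein's inequality shows that with high probability every $y_u$ is within $0.03$ of its mean. Also with high probability, the matrix with columns $g_i$ has operator norm at most $2\sqrt s$. In that case
\[
\|y_u-y_v\|\le\frac{2\sqrt s}s\Big(\sum_i(F_u(g_i)-F_v(g_i))^2\Big)^{1/2}\le2R\dist(u,v).
\]
Projecting the vectors onto the unit ball preserves both bounds.
\end{proof}

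\subsection{Splitting Procedure}

For $C\subseteq V_0$ with $\nu(C)>0$, define
\[
\cor(C)=\frac1{\nu(C)^2}\sum_{u,v\in C}\nu(u)\nu(v)\ip{z_u}{z_v}^2 .
\]
This is the squared Frobenius norm of $\Sigma_C=\sum_{u\in C}\nu(u)z_uz_u^\top/\nu(C)$, so it can be computed in time $O(|C|d^2)$. Let $E(C)$ be the set of edges inside $C$. We show that a set of low correlation has a sparse subset that is small, but not too small.

\begin{lemma}\label{lem:split}
Let $\sqrt L/4\le\ln q\le L^{5/6}$. Let $C\subseteq V_0$ be nonempty, with $\nu(C)\ge\mu(C)/2$ and $\cor(C)\le q^{-3}$. In time $(|C|+|E(C)|)\,n^{o(1)}$, with high probability, we can find $S\subseteq C$ with
\[
q^{-O(1)}\le\frac{\mu(S)}{\mu(C)}\le\frac2{\sqrt q}\qquad\text{and}\qquad w(S,C\setminus S)\le O\Big(\frac{\psi L}{\sqrt{\ln q}}\Big)\mu(S).
\]
\end{lemma}

In this subsection, $\E_u$ and $\E_{u,v}$ denote expectations over independent vertices drawn from $\bar\mu=\mu/\mu(C)$ on $C$. Put
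\[
\bar\delta(S)=\frac{w(S,C\setminus S)}{\psi\mu(C)},\qquad
\calE(f,g)=\frac1{\psi\mu(C)}\sum_{e=uv\in E(C)}\frac{w_e}{\ell_e}\ip{f(u)-f(v)}{g(u)-g(v)},
\]
and $\calE(f)=\calE(f,f)$. We have $\vol(u)/(\psi\mu(C))\le\bar\mu(u)$. Together with Lemma~\ref{lem:smooth}, this gives $\calE(y)=O(L)$. Together with Cauchy--Schwarz, it gives for every real function $f$
\begin{equation}\label{eq:cheeger}
\int_0^\infty\bar\delta(\{f^2>s\})\,ds=\frac1{\psi\mu(C)}\sum_{e=uv\in E(C)}w_e|f(u)^2-f(v)^2|\le\sqrt{2\,\calE(f)\,\E_uf(u)^2}.
\end{equation}

Let $\mathcal L$ be the operator on $L_2(\bar\mu)$ whose quadratic form is $\calE$. Let $h_t$ be its heat kernel, so that $(e^{-t\mathcal L}f)(u)=\E_vh_t(u,v)f(v)$. The kernel is symmetric and nonnegative, and $\E_vh_t(u,v)=1$. In particular $h_t(u,v)\le1/\bar\mu(u)\le h_{\max}$ for some $h_{\max}=n^{O(1)}$.

The first claim says that the diffusion mixes slowly.

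\begin{claim}\label{clm:slow}
For $T=c_1\ln q/L$, where $c_1>0$ is a small absolute constant, $\E_{u,v}(h_T(u,v)-q)_+\ge1/q$.
\end{claim}
\begin{proof}
The matrix $\E_uy_uy_u^\top$ has trace at most $1$. Let $\Pi$ be the projection onto its eigenvectors with eigenvalue above $q^{-2}$, and let $y'_u=y_u-\Pi y_u$. Then $\Pi$ has rank at most $q^2$. The sum of the squares of the other eigenvalues is
\[
\E_{u,v}\ip{y'_u}{y'_v}^2\le q^{-2}.
\]
Let $\bar\nu=\nu/\nu(C)$ on $C$. The $\bar\nu$-average of $\|\Pi z_u\|^2$ is $\tr(\Pi\Sigma_C)\le q\sqrt{\cor(C)}\le q^{-1/2}$. Since $\|y'_u\|\ge9/10-\|\Pi z_u\|$, the $\bar\nu$-average of $\|y'_u\|$ is at least $3/4$. As $\bar\mu\ge\bar\nu/2$, we get $\E_u\|y'_u\|^4\ge\frac12(\frac34)^4\ge\frac18$.

Let $Y_u=y'_u\otimes y'_u$. Then $\E_u\|Y_u\|^2\ge1/8$ and $\calE(Y)\le4\calE(y)=O(L)$. Expand $Y$ in eigenfunctions of $\mathcal L$ and apply Jensen's inequality:
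\[
\E_{u,v}h_T(u,v)\ip{y'_u}{y'_v}^2=\E_u\ip{Y_u}{(e^{-T\mathcal L}Y)_u}\ge\tfrac18e^{-8T\calE(Y)}\ge2/q .
\]
Since $0\le\ip{y'_u}{y'_v}^2\le1$, we conclude that $\E_{u,v}(h_T-q)_+\ge\E_{u,v}(h_T-q)\ip{y'_u}{y'_v}^2\ge2/q-1/q$.
\end{proof}

The second claim finds sparse level sets. Its lower bound on their size is what makes the algorithm fast.

\begin{claim}\label{clm:level}
There are numbers $\Phi=O(L/\sqrt{\ln q})$ and $\xi=q^{-O(1)}$ with the following property. For at least half of all $t\in[0,T]$, there is $\tau\in[q,h_{\max}]$ such that the sets $S_{u,\tau}=\{v:h_t(u,v)>\tau\}$ satisfy
\[
\E_u\Big[\bar\mu(S_{u,\tau})-\frac{\bar\delta(S_{u,\tau})}{2\Phi}\Big]\ge\frac\xi\tau .
\]
\end{claim}
\begin{proof}
Let $\theta=\ln q/L\le1$, and define
\[
\Psi(t)=\E_{u,v}(h_t(u,v)-q)_+^{1+\theta},\qquad f_u(v)=(h_t(u,v)-q)_+^{(1+\theta)/2}.
\]
We have $\Psi(0)\le h_{\max}^\theta=q^{O(1)}$. By Claim~\ref{clm:slow} and convexity, $\Psi(T)\ge q^{-2}$.

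For $a,b\ge0$, Cauchy--Schwarz applied to $\int_b^as^{(\theta-1)/2}ds$ gives
\[
(a^\theta-b^\theta)(a-b)\ge\frac{4\theta}{(1+\theta)^2}\big(a^{(1+\theta)/2}-b^{(1+\theta)/2}\big)^2 .
\]
We apply this on every edge, using that $s\mapsto(s-q)_+$ is nondecreasing and $1$-Lipschitz, and obtain
\[
-\Psi'(t)=(1+\theta)\,\E_u\calE\big((h_t(u,\cdot)-q)_+^\theta,\ h_t(u,\cdot)\big)\ge2\theta\,\E_u\calE(f_u).
\]
Thus $\Psi$ is nonincreasing, and $\int_0^T(-\Psi'/\Psi)\,dt=O(\ln q)=O(LT)$. By Markov's inequality, at least half of all $t\in[0,T]$ satisfy $\E_u\calE(f_u)\le O(L/\theta)\Psi(t)$. Fix such a $t$.

The level sets of $f_u^2$ are the sets $S_{u,\tau}$ with $\tau\ge q$. Let $\rho(\tau)=(1+\theta)(\tau-q)^\theta$. A change of variables, \eqref{eq:cheeger}, and Cauchy--Schwarz give
\[
\int_q^{h_{\max}}\E_u\bar\mu(S_{u,\tau})\,\rho(\tau)\,d\tau=\Psi(t),\qquad
\int_q^{h_{\max}}\E_u\bar\delta(S_{u,\tau})\,\rho(\tau)\,d\tau\le\Phi\,\Psi(t),
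\]
where $\Phi=O(\sqrt{L/\theta})=O(L/\sqrt{\ln q})$. So the left side of the claimed inequality, integrated against $\rho$, is at least $\Psi(t)/2\ge q^{-2}/2$. On the other hand,
\[
\int_q^{h_{\max}}\frac{\rho(\tau)}\tau\,d\tau\le2h_{\max}^\theta\ln h_{\max}=q^{O(1)}.
\]
Comparing the two integrals gives the required $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We repeat the following trial.
\begin{enumerate}
\item Choose $t\in[0,T]$ and a power of two $r\in[1,h_{\max}]$, both uniformly.
\item Make each $u\in C$ a source independently with probability $\min\{1,r\bar\mu(u)\}$. Abort if there are more than $r\sqrt q$ sources.
\item Compute $F=\sum_{\text{sources }u}h_t(u,\cdot)$ approximately, with one application of $e^{-t\mathcal L}$. This yields a set $C'$ with $\{F\ge rq\}\subseteq C'\subseteq\{F\ge rq/2\}$.
\item With one minimum cut, find $S\subseteq C'$ maximizing $\bar\mu(S)-\bar\delta(S)/(4\Phi)$. Accept if this value is at least $\xi/(8q)$.
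\end{enumerate}
The average of $F$ equals the number of sources, so $\bar\mu(C')\le2/\sqrt q$. Hence an accepted set has all the required properties.

With probability $\Omega(1/L)$, the time $t$ is as in Claim~\ref{clm:level} and $\tau/(2q)<r\le\tau/q$. Condition on such a choice. Let $S^*$ be the union of the sets $S_{u,\tau}$ over the sources $u$. On $S^*$ we have $F>\tau\ge rq$, so $S^*\subseteq C'$.

If $r\bar\mu(u)>1$, then $h_t(u,\cdot)<r\le\tau$ and $S_{u,\tau}$ is empty. Thus every $u$ with nonempty $S_{u,\tau}$ is a source with probability exactly $r\bar\mu(u)$. It follows that
\[
\E\,\bar\delta(S^*)\le r\,\E_u\bar\delta(S_{u,\tau}).
\]
For a vertex $v$, let $\sigma_v=\bar\mu(\{u:v\in S_{u,\tau}\})$. By symmetry of $h_t$ and Markov's inequality, $\sigma_v\le1/\tau\le1/r$. Hence $\Pr[v\in S^*]\ge1-e^{-r\sigma_v}\ge r\sigma_v/2$, and
\[
\E\,\bar\mu(S^*)\ge\tfrac r2\,\E_u\bar\mu(S_{u,\tau}).
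\]
By Claim~\ref{clm:level}, the variable $\bar\mu(S^*)-\bar\delta(S^*)/(4\Phi)$ has mean at least $r\xi/(2\tau)\ge\xi/(4q)$. It never exceeds $1$, so it is at least $\xi/(8q)$ with probability at least $\xi/(8q)$.

By the Chernoff bound, the trial aborts with probability at most $e^{-\sqrt q}$, which is negligible in comparison. So each trial accepts with probability $q^{-O(1)}$, and $q^{O(1)}=n^{o(1)}$ trials suffice.
\end{proof}

\subsection{Partitioning Procedure}

Call a set $C\subseteq V_0$ \emph{light} if $\nu(C)\le64H$. Call it \emph{crowded} if $\nu(C)>0$ and
\[
\cor(C)\ge\max\{\sqrt\gamma,\ 8H/\nu(C)\}.
\]

\begin{lemma}\label{lem:partition}
In time $m^{1+o(1)}$, with high probability, we can find a partition of $V_0$ such that
\begin{enumerate}
\item the boundaries of the parts sum to $O(\alpha_0\psi)\,\nu_0$;
\item the parts that are light or crowded have total $\nu$-measure at least $\frac34\nu_0$.
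\end{enumerate}
\end{lemma}
\begin{proof}
Call $C$ \emph{void} if $\nu(C)<\mu(C)/2$. Disjoint void sets have total $\nu$-measure at most $\mu(V_0)-\nu_0\le\nu_0/100$. Starting from the single part $V_0$, we proceed in two phases.

\medskip\noindent\emph{Phase 1.} Suppose that a part $C$ is neither void nor crowded, and that $s=\ln(\mu(C)/H)$ exceeds $\sqrt L$. Let $r=\min\{s,L^{5/6}\}$ and $q=e^{r/4}$. Then
\[
\cor(C)<\max\{e^{-L^{5/6}},16e^{-s}\}\le16e^{-r}\le q^{-3}.
\]
Replace $C$ by the sets $S$ and $C\setminus S$ from Lemma~\ref{lem:split}. Repeat as long as possible.

Both new parts have measure at most $(1-n^{-o(1)})\mu(C)$, and only parts of measure above $H\ge1/(4k)$ are split. So the recursion has depth $n^{o(1)}$ and takes time $m^{1+o(1)}$.

We charge each cut to the vertices of $S$, at the rate $O(\psi L/\sqrt r)$ per unit of $\mu$. Follow one vertex. The value $s$ of its part starts at $O(L)$ and never increases. Each time the vertex is charged, $s$ falls by at least $r/8-\ln2\ge r/10$. Thus there are $O(L^{1/6})$ charges with $r=L^{5/6}$, each at the rate $O(\psi L^{7/12})$. In the remaining charges $r=s$, and these values decrease geometrically and exceed $\sqrt L$. Both kinds sum to $O(\psi L^{3/4})$, so the phase cuts weight $O(\psi L^{3/4})\nu_0$.

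If any split takes place, then $5k\ge e^{\sqrt L}$, and so $L^{3/4}=O(\alpha_0)$. In all cases the phase cuts weight $O(\alpha_0\psi)\nu_0$.

\medskip\noindent\emph{Phase 2.} Every part that is neither void nor crowded now has $\nu(C)\le\kappa H$, where $\kappa=\min\{e^{\sqrt L},4k\}$. We refine these parts by a single random partition.

Map the vectors $y_v$ to $\mathbb R^{d'}$, $d'=O(\log\kappa)$, by a Gaussian matrix that preserves squared norms in expectation. Project the images onto the ball of radius $2$. Draw centers uniformly from the ball of radius $3$, and assign each point to the first center within distance $1/10$. With high probability $O(30^{d'}L)=n^{o(1)}$ centers suffice.

Two points $a,b$ are assigned to different centers with probability $O(\sqrt{d'})\|a-b\|$~\cite{CCG}. By Lemma~\ref{lem:smooth}, the expected weight cut is $O(\sqrt{d'L})\vol(V_0)=O(\alpha_0\psi)\nu_0$.

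Call an ordered pair $(u,v)$ \emph{wide} if $\ip{z_u}{z_v}\le1/2$. Such a pair has $\|y_u-y_v\|\ge0.8$. Except with probability $3e^{-\Omega(d')}$, both Gaussian images lie in the ball of radius $2$ and are at least $0.4$ apart, so they get different centers. Choose $d'$ to make this probability at most $1/(100\kappa)$. Let $\Xi$ be the sum of $\nu(u)\nu(v)$ over the wide pairs that lie in a common refined part. Then $\E\,\Xi\le H\nu_0/100$. With probability at least $1/2$, both $\Xi$ and the weight cut are at most four times the bounds on their expectations.

Consider a refined part $C$ that is neither light nor crowded. It has $\cor(C)<1/8$, so at least half of its pairs, by measure, are wide. It therefore contributes at least $\nu(C)^2/2\ge32H\nu(C)$ to $\Xi$. When $\Xi\le H\nu_0/25$, such parts have total measure at most $\nu_0/800$. Together with the bound on void parts, this gives item 2.

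Item 1 follows from the bounds for the two phases and $\delta(V_0)\le\psi\nu_0$. Both items can be checked, so we repeat Phase 2 up to $O(L)$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Run the procedures of Lemmas~\ref{lem:region}, \ref{lem:smooth}, and~\ref{lem:partition}. If the first returns a test, we are done. Otherwise there are two cases.

Suppose first that the crowded parts have total $\nu$-measure at least $\nu_0/4$. Define
\[
M[x']=\sum_{C\text{ crowded}}\frac1{2\nu(C)}\Big(\sum_{u,v\in C\cap A}\eta(u)\eta(v)\ip{z_u}{z_v}\ip{x'_u}{x'_v}-H\mass_{x'}(C\cap A)\Big).
\]
The matrix $M$ is block diagonal. Each block is a matrix of rank at most $d$ plus a multiple of the identity, so multiplication is fast. The norm condition holds because $|\ip{z_u}{z_v}|\le1$ and a crowded part has $\nu(C)\ge8H$. Since $\eta(Q_i)\le H$, every $u$ satisfies $\sum_v\eta(v)|\ip{x_u^*}{x_v^*}|\le H\|x_u^*\|^2$. Hence $M[x^*]\le0$, and $M$ is a test.

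By item 1 of Lemma~\ref{lem:region}, $\ip{z_u}{z_v}\ip{x_u}{x_v}\ge4^j\ip{z_u}{z_v}^2$ and $\|x_u\|^2\le4\cdot4^j$ for $u,v\in A$. Therefore
\[
M[x]\ge\frac{4^j}2\sum_{C\text{ crowded}}\big(\nu(C)\cor(C)-4H\big)
\ge\frac{4^j\sqrt\gamma}4\sum_{C\text{ crowded}}\nu(C)\ge\frac{\sqrt\gamma}{16L}\ge\gamma .
\]

In the other case, the light parts have total $\nu$-measure at least $\nu_0/2$. Write the bound in item 1 of Lemma~\ref{lem:partition} as $\zeta\nu_0$, where $\zeta=O(\alpha_0\phi/\eps)$. The parts with $\delta(C)>4\zeta\nu(C)$ have total measure at most $\nu_0/4$. The remaining light parts have total measure at least $\nu_0/4\ge2L^{-4}$, and each satisfies
\[
\delta(C)\le4\zeta\nu(C)\le256\,\zeta\min\{H,\eta(C)\}.
\]
The constant hidden in $\zeta$ does not depend on the constant $c$ in $\alpha=c\,\alpha_0/\eps$, which entered only through the normalization of the test in Claim~\ref{clm:lengths}. For large enough $c$ we have $256\,\zeta\le\alpha\phi/2$, and these parts form a good family.
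\end{proof}

\end{document}
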